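# How Far the Heavy-Higgs Funnel Extends in Split SUSY with Intermediate Higgses

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

In split supersymmetry with the heavy Higgs bosons far below the sfermions, neutralinos can annihilate through the $A/H$ resonance. A scan by Cheung, Huo, Lee and Tsai found that this funnel ends at $m_\chi\simeq1$ TeV, while scans without direct-detection constraints have reached 34 TeV. We treat the problem analytically, at tree level and for standard freeze-out. An exact relation, valid for any neutralino mixing and any CP phases, bounds the funnel coupling by the coupling to the 125 GeV Higgs boson. Combined with a sum rule for the thermal rate, it gives a floor on the spin-independent cross section that no blind spot removes once a bino-like neutralino is heavier than 1.6 TeV. With the LZ limit, the pair-annihilation funnel ends between 1.4 and 2.3 TeV for a bino-like neutralino, and below 4.7 TeV for any composition. We also construct a second branch, driven by resonant wino–higgsino coannihilation, which satisfies the relic and LZ constraints at 7.9 TeV.

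## 1 Introduction

Heavy sfermions account for both the observed Higgs mass and the absence of squarks at the LHC. Split supersymmetry (SUSY) [1] keeps the gauginos and higgsinos light, so that the lightest supersymmetric particle (LSP) can still be thermal dark matter (DM). Cheung, Huo, Lee and Tsai [2] studied the variant in which the heavy-Higgs mass $M_A$ lies well below the sfermion scale $M_S$. The Higgs-mass prediction for such spectra has since been refined [3].

The distinctive DM region of this variant is the $A/H$ funnel [4], where $M_A\simeq2m_\chi$. In Ref. [2] the funnel disappeared above $m_\chi=1$ TeV, which was attributed to the Higgs widths. LSPs above 3–4 TeV were considered hard to reconcile with the relic abundance by any mechanism.

Other numerical studies differ widely. Using the relic abundance alone, Profumo [5] reached 12 TeV and Gilmore [6] reached 34 TeV, the latter with strong gaugino–higgsino mixing. Scans that include direct detection have covered the sub-TeV funnel [7–9] and masses of 1–2 TeV [10]. The obstacle to a general conclusion is that spin-independent (SI) scattering has blind spots [11,12], and that CP phases modify both scattering and annihilation [13]. Bao, Bisal and Cao [14] recently closed the $Z$ and $h$ funnels with LZ data, using the fact that one coupling controls both processes. That argument does not extend to the $A/H$ funnel, where the couplings differ, and they left it open.

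In this work we supply the missing link between the two couplings. Our results are:

1. An exact relation among the couplings of the LSP to $A/H$, $h$ and $Z$, and a sharp inequality that follows from it, Eqs. (7) and (8).
2. A floor on the SI cross section throughout the pair-annihilation funnel, Eq. (17).
3. Upper and lower bounds on the mass at which that funnel ends, Eqs. (19) and (23).
4. A coannihilation funnel that is compatible with LZ at 7.9 TeV.

The thermal formalism is that of Refs. [15,16], and it is known that a resonance requires a minimum coupling [14,17]. The individual couplings for real parameters are also known [11,12]. To our knowledge the four results above are new. All numbers below are hand evaluations of the displayed formulas.

Section 2 derives the coupling relation and the resonant rate. Section 3 states the constraints, Sec. 4 applies them, and Sec. 5 discusses the limitations.

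## 2 Theoretical Framework

We work at tree level, with decoupled sfermions, $M_A\gg m_Z$, $\tan\beta\ge2$, and gaugino couplings equal to the gauge couplings. Freeze-out occurs in a radiation-dominated Universe, in kinetic equilibrium. We use zero-temperature masses and keep the leading order in $T/m_\chi$. As in Ref. [2], $M_S$ is regarded as an output fixed by $m_h$. Throughout,

$$s\equiv\sin2\beta,\qquad g_Z\equiv 2m_Z/v,\qquad v=246\ {\rm GeV}.$$

### 2.1 Couplings of the lightest neutralino

We choose $\mu>0$ and allow $M_1$ and $M_2$ to be complex. The neutral fermions are described by

$$-\mathcal L=\tfrac12M_1\tilde B\tilde B+\tfrac12M_2\tilde W\tilde W-\mu\tilde H_d\tilde H_u+\frac{g_Z}{\sqrt2}(s_W\tilde B-c_W\tilde W)(H_u^{0*}\tilde H_u-H_d^{0*}\tilde H_d)+{\rm h.c.},\tag{1}$$

where

$$\sqrt2H_u^0=s_\beta(v+h)+c_\beta(H+iA),\qquad \sqrt2H_d^0=c_\beta(v+h)-s_\beta(H-iA).$$

Let $\mathcal M$ be the mass matrix in the basis $(\tilde B,\tilde W,\tilde H_d,\tilde H_u)$. The LSP $\chi$ corresponds to a unit vector $z$ with $\mathcal Mz=m_\chi z^*$. Define

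$$n=s_Wz_1-c_Wz_2,\qquad n^2=|n|^2e^{i\varphi}.$$

One always has $|n|^2\le1$, and a pure bino has $|n|^2=s_W^2=0.231$. We call the LSP *bino-like* if $|n|^2\le1/4$, which holds whenever $|z_2|\le0.02$.

Writing $-\mathcal L\supset\frac12(Y_hh+Y_HH+Y_AA)\chi\chi+{\rm h.c.}$, Eq. (1) gives

$$Y_h=g_Zn(s_\beta z_4-c_\beta z_3),\quad Y_H=g_Zn(s_\beta z_3+c_\beta z_4),\quad Y_A=ig_Zn(s_\beta z_3-c_\beta z_4).\tag{2}$$

The real parts are scalar couplings and the imaginary parts are pseudoscalar couplings. The quantities that control SI scattering, $s$-wave resonant annihilation and spin-dependent scattering are, respectively,

$$c_h={\rm Re}\,Y_h,\qquad y^2=({\rm Im}\,Y_A)^2+({\rm Im}\,Y_H)^2,\qquad X=|z_3|^2-|z_4|^2.\tag{3}$$

### 2.2 A relation among the couplings

The two higgsino rows of $\mathcal Mz=m_\chi z^*$ do not contain $M_1$ or $M_2$:

$$-m_Zc_\beta n-\mu z_4=m_\chi z_3^*,\qquad m_Zs_\beta n-\mu z_3=m_\chi z_4^*.$$

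Combining each with the conjugate of the other, and setting $D=\mu^2-m_\chi^2$, we obtain

$$Dz_3=m_Z(\mu s_\beta n+m_\chi c_\beta n^*),\qquad Dz_4=-m_Z(\mu c_\beta n+m_\chi s_\beta n^*).\tag{4}$$

If $D=0$, then $n=0$ because $s_\beta\ne c_\beta$, and all the quantities in Eq. (3) vanish. Otherwise let $K=g_Zm_Z|n|^2/D$. Inserting Eq. (4) in Eqs. (2) and (3) gives

$$\begin{aligned}c_h&=-K(m_\chi+\mu s\cos\varphi),&{\rm Im}\,Y_A&=K(\mu\cos\varphi+m_\chi s),\\ X&=-m_Z^2|n|^2\cos2\beta/D,\qquad&{\rm Im}\,Y_H&=-K\mu\cos2\beta\sin\varphi.\end{aligned}\tag{5}$$

The phase cancels in two combinations:

$$y^2-c_h^2=K^2D\cos^22\beta,\qquad c_h+s\,{\rm Im}\,Y_A=-Km_\chi\cos^22\beta.\tag{6}$$

We can now eliminate $\mu$ as well. With $\kappa\equiv KD/m_\chi=2m_Z^2|n|^2/(vm_\chi)$,

$$\boxed{\,y^2-c_h^2=-\kappa\,(c_h+s\,{\rm Im}\,Y_A)=-g_Z^2|n|^2X\cos2\beta\,}\tag{7}$$

No expansion in the mixing has been made.

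Since $|{\rm Im}\,Y_A|\le y$, Eq. (7) implies $y^2-c_h^2\le\kappa(|c_h|+sy)$. Solving the quadratic inequality and then using $s\le1$,

$$\boxed{\,y\le\frac{\kappa s}{2}+\sqrt{\frac{\kappa^2s^2}{4}+\kappa|c_h|+c_h^2}\ \le\ |c_h|+\kappa\,}\tag{8}$$

The first inequality is saturated when $\cos\varphi=-1$ and $s\le m_\chi/\mu<1$. This family starts at the blind spot $m_\chi=\mu s$.

Numerically, $\kappa\le16.9\ {\rm GeV}/m_\chi$ for a bino-like LSP, and $\kappa\le67.6\ {\rm GeV}/m_\chi$ in general. The part of the funnel coupling that can be hidden from SI scattering therefore falls as $1/m_\chi$.

### 2.3 Resonant annihilation

Consider Majorana states $\chi_i$ with masses $m+\delta_i$, counting a chargino as two such states. Let $P^\alpha_{ij}$ be their pseudoscalar couplings to the four real heavy scalars, normalized as $\mathcal L\supset\frac i2P^\alpha_{ij}\phi^\alpha\bar\chi_i\gamma_5\chi_j$. At total energy $2m+E$, the resonant $s$-wave cross section into Standard Model fermions is

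$$(\sigma v)_{ij}=\frac{\pi}{4m}\sum_\alpha(P^\alpha_{ij})^2\rho(E),\qquad\rho(E)=\frac{\Gamma_f/2\pi}{(E-E_0)^2+\Gamma^2/4}.\tag{9}$$

Here $E_0=M_A-2m$, the total width is $\Gamma\ge\Gamma_f$, and

$$\frac{\Gamma_f}{M_A}=\frac{3y_t^2\cot^2\beta+(3y_b^2+y_\tau^2)\tan^2\beta}{16\pi},\tag{10}$$

with Standard Model Yukawa couplings evaluated at $M_A$.

State $i$ has relative population $e^{-\delta_i/T}/N(T)$, where $N(T)=\sum_ie^{-\delta_i/T}$. The kinetic energy $k=E-\delta_i-\delta_j$ of a pair has the distribution $2\pi^{-1/2}T^{-3/2}\sqrt k\,e^{-k/T}$. Exchanging the temperature and energy integrals gives, for any $T_0$,

$$\int_0^{T_0}dT\,\langle\sigma_{\rm eff}v\rangle=\frac{\pi}{2m}\,\mathcal I,\qquad\mathcal I=\sum_\alpha\int dE\,\rho(E)\,Q_\alpha(E)\,J(E),\tag{11}$$

$$Q_\alpha=\sum_{ij}(P^\alpha_{ij})^2\sqrt{E-\delta_i-\delta_j},\qquad J=\int_0^{T_0}\frac{dT}{\sqrt\pi\,T^{3/2}}\frac{e^{-E/T}}{N(T)^2}.$$

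A square root with negative argument is set to zero.

For the $\chi\chi$ term, take $m=m_\chi$, so that $N\ge1$. Then $\sqrt E\,J(E)\le{\rm erfc}\sqrt{E/T_0}$, and

$$\mathcal I_{\chi\chi}\le y^2F,\qquad F\equiv\int_0^\infty dE\,\rho(E)\,{\rm erfc}\sqrt{E/T_0}\ \le1.\tag{12}$$

The first relation is an equality if no other state is populated. The second uses only the sum rule $\int\rho\,dE\le1$, so it holds for every position and width of the resonance.

## 3 Experimental Constraints

### 3.1 Relic abundance

The observed $\Omega h^2=0.120$ [18] corresponds to a yield $Y_{\rm obs}=\epsilon/m_\chi$ with $\epsilon=0.437$ eV. We write $\xi=\Omega_\chi h^2/0.120$ for the thermal abundance and require $\xi\le1$.

Let $\mathcal I_{\rm tot}$ be defined as in Eq. (11), but with all annihilation channels included. Let $q=Y_{\rm eq}(T_0)/Y_{\rm obs}$. Appendix A shows that, for every $T_0$,

$$\xi\le1\quad\Longrightarrow\quad\xi\,\mathcal I_{\rm tot}\ge\frac{m_\chi^2}{m_*^2}\Big(1-\frac1q\Big),\tag{13}$$

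$$q<1\ \text{ and }\ \mathcal I_{\rm tot}\ge\frac{m_\chi^2}{m_*^2}\,\frac{{\rm artanh}\,q}{q}\quad\Longrightarrow\quad\xi\le1.\tag{14}$$

The mass scale in these conditions is

$$m_*=\Big[\frac\pi2\sqrt{\frac\pi{45}}\,g_*^{1/2}M_{\rm Pl}\,\epsilon\Big]^{1/2}=151\ {\rm TeV}\,\Big(\frac{g_*^{1/2}}{10.33}\Big)^{1/2}.\tag{15}$$

In Eq. (13) we use the full Standard Model value $g_*^{1/2}=10.33$. In Eq. (14) we use the lower end of the range of $g_*^{1/2}$ over the temperatures that contribute.

### 3.2 LZ: spin-independent cross section

Exchange of $h$ gives

$$\sigma^{\rm SI}=\sigma_0c_h^2,\qquad\sigma_0=\frac{f_N^2m_N^4}{\pi v^2m_h^4}=5.5\times10^{-43}\ {\rm cm}^2,$$

where $f_N=0.29$ follows from the hadronic inputs of Ref. [2]. Exchange of $H$ shifts the effective $c_h$ by an amount of order $y\tan\beta\,m_h^2/M_A^2$. This is about $10^{-3}y\tan\beta$ at $M_A=4$ TeV, and we neglect it.

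For heavy DM the LZ limit [19] and the upper edge of the neutrino fog are both linear in the mass. We use the values in Eq. (5.1) of Ref. [20], which are $3\times10^{-47}$ and $5\times10^{-48}\ {\rm cm}^2$, respectively, times $m_\chi/{\rm TeV}$. In terms of the coupling they read

$$\sqrt\xi\,|c_h|\le0.0074\sqrt{m_\chi/{\rm TeV}}\quad({\rm LZ}),\qquad\sqrt\xi\,|c_h|\le0.0030\sqrt{m_\chi/{\rm TeV}}\quad({\rm fog}).\tag{16}$$

Ref. [2] does not rescale the local density by $\xi$. That choice makes the limit stronger, so our exclusions hold for it too.

## 4 Analysis

### 4.1 A floor on the cross section

Let $r=\mathcal I_{\chi\chi}/\mathcal I_{\rm tot}$ be the fraction of the annihilation integral supplied by $\chi\chi\to A/H$. We refer to $r\simeq1$ as the *pair funnel*.

Take $T_0=m_\chi/20$. Then $1/q<0.01$ for $m_\chi>100$ GeV, and we drop it. Equations (12) and (13) give $\sqrt\xi\,y\ge\sqrt r\,m_\chi/m_*$. Using Eq. (8) and $\xi\le1$,

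$$\boxed{\,\xi\,\sigma^{\rm SI}\ \ge\ \sigma_0\left(\frac{\sqrt r\,m_\chi}{151\ {\rm TeV}}-\frac{2m_Z^2|n|^2}{v\,m_\chi}\right)^2}\tag{17}$$

whenever the bracket is positive. The bound does not involve $\mu$, $\tan\beta$, $M_A$, the widths or the CP phases.

For the bino-like pair funnel the bracket is positive above 1.6 TeV, so no SI blind spot exists there. The floor rises above the neutrino fog at 2.0 TeV.

Two further consequences also apply below 1.6 TeV. First, the last form of Eq. (7) shows that $c_h$ and $X$ cannot both vanish in the pair funnel. Second, for $\mu>m_\chi$, Eq. (5) gives $y\le K(\mu+m_\chi)=\kappa m_\chi/(\mu-m_\chi)$, so the higgsinos cannot decouple. For a bino-like LSP with $r=1$ these statements become

$$c_h^2+\tfrac14g_Z^2|X|\ge\frac{m_\chi^2}{m_*^2},\qquad\mu\le m_\chi+\frac{(1.6\ {\rm TeV})^2}{m_\chi}.\tag{18}$$

Finally, comparing Eq. (17) at $r=1$ with the LZ limit gives

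$$m_\chi<2.8\ {\rm TeV}\quad(\text{bino-like}),\qquad m_\chi<4.7\ {\rm TeV}\quad(\text{any composition}).\tag{19}$$

At these two masses $m_\chi/m_*$ equals 0.0185 and 0.0311, while the sum of the LZ bound and $\kappa$ is 0.0184 and 0.0404. The ratio of the former to the latter increases with $m_\chi$, so all larger masses are excluded as well.

### 4.2 The end of the pair funnel

**Upper bound.** The finite width sharpens Eq. (19). Besides $\int\rho\le1$, Eq. (9) gives $\rho\le2/(\pi\Gamma_f)$. Since erfc is decreasing, $F$ cannot exceed its value for a $\rho$ that saturates this ceiling on $0<E<\pi\Gamma_f/2$. Using ${\rm erf}\,x\ge2\pi^{-1/2}(x-x^3/3)$,

$$F\le\frac1{u^2}\int_0^{u^2}dt\,{\rm erfc}\sqrt t\ \le\ 1-\frac{4u}{3\sqrt\pi}\Big(1-\frac{u^2}5\Big),\qquad u^2=\frac{\pi\Gamma_f}{2T_0}.\tag{20}$$

Any lower bound on $\Gamma_f$ may be used here.

We take $T_0=m_\chi/24$, for which $1/q\lesssim0.02$ above 1.6 TeV. Equations (12) and (13) then require

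$$\sqrt\xi\,y\ge\frac{0.99\,m_\chi}{m_*\sqrt F}.\tag{21}$$

We evaluate Eq. (10) with $y_t=0.79$, $y_b=0.0126$ and $y_\tau=0.0103$. In each of three ranges of $\tan\beta$ we use the smallest width and the largest $s$. Table 1 compares the coupling required by Eq. (21) with the largest one allowed by Eq. (16) and the first inequality in Eq. (8).

| $\tan\beta$ | $s\le$ | $\Gamma_f/M_A\ge$ | $F\le$ | LZ, 2.3 TeV: required / allowed | Fog, 1.6 TeV: required / allowed |
|---|---|---|---|---|---|
| 2–3 | 0.80 | $4.2\times10^{-3}$ | 0.61 | 19.3 / 17.7 | 13.4 / 12.7 |
| 3–5 | 0.60 | $1.7\times10^{-3}$ | 0.74 | 17.5 / 16.8 | 12.2 / 11.2 |
| $\ge5$ | 0.39 | $1.3\times10^{-3}$ | 0.77 | 17.1 / 15.9 | 11.9 / 9.7 |

*Table 1: The bino-like pair funnel. The last two columns give $10^3\sqrt\xi\,y$.*

The required coupling exceeds the allowed one in every row, and their ratio grows with the mass. Thus LZ excludes $m_\chi\ge2.3$ TeV, and every surviving point above 1.6 TeV lies above the neutrino fog.

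**Lower bound.** Take $\tan\beta=6$, $m_\chi=1.4$ TeV, $\mu=1.85$ TeV, $M_1<0$ (so that $\cos\varphi=-1$), and a decoupled wino. Equation (5) gives

$$|c_h|=0.0085,\qquad y=0.0149,\qquad X=1.2\times10^{-3}.$$

Hence $\sigma^{\rm SI}=4.0\times10^{-47}\ {\rm cm}^2$, just inside the LZ limit of $4.2\times10^{-47}\ {\rm cm}^2$.

The higgsinos are not populated at freeze-out, so $\mathcal I_{\chi\chi}=y^2F$. Also $\Gamma\simeq\Gamma_f=4.3$ GeV. Integrating ${\rm erfc}\,x\ge1-2x/\sqrt\pi$ against the Lorentzian gives

$$F\ge\frac12+\frac1\pi\arctan\frac{2E_0}\Gamma-\frac{2}{\sqrt{\pi T_0}}\,{\rm Re}\sqrt{E_0+i\Gamma/2}.\tag{22}$$

For $E_0=3\Gamma/4$ and $T_0=47.5$ GeV we find $F\ge0.50$ and $q\simeq0.25$. With $g_*^{1/2}=9$, this gives $m_*^2y^2F/m_\chi^2\ge1.12$, while Eq. (14) needs only 1.03. The point is therefore allowed.

The endpoint of the bino-like pair funnel thus satisfies

$$\boxed{\,1.4\ {\rm TeV}\le m_\chi^{\max}<2.3\ {\rm TeV}.\,}\tag{23}$$

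### 4.3 The coannihilation funnel

Equation (8) restricts only the diagonal coupling of the LSP. A wino and a higgsino couple to the heavy doublet with gauge strength and need no mixing. If they are degenerate, however, they mix maximally, and the lighter mixture would be excluded by LZ if it were the LSP.

We avoid this by placing a bino slightly below both, with the sign of $M_1$ chosen to suppress its mixing:

$$M_2=\mu=m,\qquad M_1=-(m-\Delta),\qquad\Delta\ll m.$$

Appendix B solves this system at leading order in $1/m$. The spectrum consists of two triplets at $\delta=\pm\omega_W$ and two singlets at $\delta=\delta_\pm$, where

$$\omega_W=m_W\sqrt{\frac{1+s}2},\qquad\omega_B=m_Zs_W\sqrt{\frac{1-s}2},\qquad\delta_\pm=-\frac\Delta2\pm\sqrt{\frac{\Delta^2}4+\omega_B^2}.\tag{24}$$

The couplings obey $\sum_\alpha Q_\alpha\ge3g^2(1+s)\,\bar Q$, with

$$\bar Q(E)=\frac12\sqrt E+\frac18\sum_\pm\Big(\sqrt{E\pm2\omega_W}+\sqrt{E\pm\omega_W-\delta_+}\Big).\tag{25}$$

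We choose

$$m=8\ {\rm TeV},\qquad\Delta=90\ {\rm GeV},\qquad\tan\beta=2,\qquad M_A=2m+50\ {\rm GeV}.\tag{26}$$

Then $\omega_W=76$, $\omega_B=13.9$, $\delta_-=-92.1$ and $\delta_+=2.1$ GeV. The LSP is 98% bino, has mass 7.9 TeV, and lies 16 GeV below the lighter triplet.

**Direct detection.** Since $\omega_B\propto v$,

$$|c_h|=\Big|\frac{\partial\delta_-}{\partial v}\Big|=\frac{\omega_B^2}{v\sqrt{\Delta^2/4+\omega_B^2}}=0.0166.$$

This gives $\sigma^{\rm SI}=1.5\times10^{-46}\ {\rm cm}^2$, below the LZ limit of $2.4\times10^{-46}\ {\rm cm}^2$.

**Relic abundance.** At the scale $M_A$ we use $g^2=0.39$ and $y_t=0.755$, so $\Gamma_f=137$ GeV. The width of $\phi^\alpha$ into neutralinos and charginos is $\sqrt m\,Q_\alpha(E_0)/8\pi$, which is below 15 GeV for each scalar. We take $\Gamma=152$ GeV for all four, which can only lower $\rho$ in Eq. (9).

In the variable $t=T^{-1/2}$,

$$J(E)=\frac2{\sqrt\pi}\int dt\,\frac{e^{-Et^2}}{N^2},\qquad N=6\cosh(\omega_Wt^2)+e^{-\delta_-t^2}+e^{-\delta_+t^2}.$$

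We keep only $0.065\le t\le0.185\ {\rm GeV}^{-1/2}$. This sets $T_0=237$ GeV and discards all annihilation below 29 GeV. We apply Simpson's rule on nine equally spaced nodes, at which

$$N=8.78,\ 9.51,\ 10.7,\ 12.7,\ 15.9,\ 21.0,\ 29.2,\ 42.6,\ 65.0.$$

For the energy integral we set $E=E_0+\frac\Gamma2\tan\theta$, so that $\rho\,dE=(\Gamma_f/\Gamma)\,d\theta/\pi$. We use the midpoints of twelve equal bins in $\theta$ and discard the two lowest bins, whose contribution is non-negative. Table 2 lists the other ten.

| $E$ | −49 | −8.3 | 18.5 | 40 | 60 | 81.5 | 108 | 149 | 233 | 627 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\bar Q$ | 1.89 | 2.51 | 4.99 | 6.23 | 7.14 | 8.22 | 9.59 | 11.2 | 15.0 | 25.0 |
| $10^4J$ | 11.7 | 7.42 | 5.68 | 4.65 | 3.89 | 3.24 | 2.61 | 1.91 | 1.05 | 0.10 |
| $10^3\bar QJ$ | 2.21 | 1.86 | 2.83 | 2.90 | 2.78 | 2.67 | 2.50 | 2.14 | 1.57 | 0.25 |
| $10^3\bar QJ$ at $v=0$ | 0 | 0 | 3.68 | 4.26 | 4.23 | 4.00 | 3.61 | 2.99 | 1.97 | 0.29 |

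*Table 2: The integrand of Eq. (11) at the point (26), in GeV units. The last row is used in Sec. 5.*

The entries $10^3\bar QJ$ sum to 21.7. To the few-percent accuracy of the quadrature,

$$\mathcal I_{\rm tot}\ge3(0.39)(1.8)\cdot\frac{137}{152}\cdot\frac{21.7\times10^{-3}}{12}=3.4\times10^{-3}.\tag{27}$$

Here $q\simeq0.2$ and $g_*^{1/2}\gtrsim9.7$, so Eq. (14) needs only $3.0\times10^{-3}$. Therefore $\xi<1$.

Far from the resonance this spectrum is overabundant, since it lies well above the thermal wino mass of about 3 TeV [21]. By continuity, some value of $M_A$ gives exactly $\Omega_\chi h^2=0.120$, with $\sigma^{\rm SI}$ unchanged.

## 5 Discussion

The $A/H$ funnel has two branches. For a bino-like LSP, the pair funnel extends beyond the 1 TeV found in Ref. [2], but LZ closes it by 2.3 TeV for all $\mu$, $\tan\beta\ge2$ and CP phases. The coannihilation funnel reaches at least 7.9 TeV, about twice the largest LSP mass that Ref. [2] considered viable. We close with several remarks.

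1. **Why the pair funnel ends.** The factor $F$ depends on the width only through $\Gamma/T_0$, which barely changes with the mass. The funnel ends because the required coupling grows as $m_\chi$, while the part of it that is hidden from SI scattering falls as $1/m_\chi$.

2. **The 34 TeV solutions.** The heaviest points of Ref. [6] are roughly even gaugino–higgsino mixtures at $\tan\beta\simeq6$. Such states have $|c_h|\simeq0.1$–$0.3$, whereas Eq. (16), extrapolated to that mass, allows 0.043. They are now excluded.

3. **Other constraints.** The invisible-width and chargino limits used in Ref. [2] are irrelevant at these masses. Equation (9) gives present-day annihilation rates of about $7\times10^{-26}\ {\rm cm^3/s}$ at the 1.4 TeV point and $10^{-28}\ {\rm cm^3/s}$ at the 7.9 TeV point. Both are below the dwarf-galaxy limits of Ref. [22].

4. **Thermal and long-range effects.** At the 7.9 TeV point, freeze-out begins before the electroweak crossover. Setting $v=0$ throughout (last row of Table 2) raises Eq. (27) by 15%, so the point is allowed in both limits. The resonant wino–higgsino channel is an $SU(2)$ doublet with the attractive potential $-\alpha_2/r$. We have omitted its Sommerfeld factor, which is about 1.6 at $E=80$ GeV and should extend the branch further.

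5. **Accuracy.** Equations (7) and (8) are exact at tree level. The mass bounds receive corrections of order $T/m_\chi$, as well as loop and hadronic corrections. Even halving $\sigma_0$ would move the first bound in Eq. (19) only to about 4 TeV. The renormalization-group equations of Ref. [2] split the up- and down-type gaugino couplings by roughly 1% per $e$-fold below $M_S$. This effect is not included, and it matters mainly near $\tan\beta=2$, where $M_S$ is largest.

6. **What remains open.** We have bracketed the endpoint of the pair funnel but not located it exactly. For the coannihilation funnel we have given only a lower bound on the endpoint.

## Appendix A: Bounds on the relic yield

The total yield obeys [16]

$$\frac{dY}{dT}=\lambda\,(Y^2-Y_{\rm eq}^2),\qquad\lambda=\sqrt{\frac\pi{45}}\,g_*^{1/2}M_{\rm Pl}\,\langle\sigma_{\rm eff}v\rangle,$$

with $Y_{\rm eq}=0.145\,(2N/g_{*s})(m/T)^{3/2}e^{-m/T}$.

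For $T<T_0$ define $\tau=\int_T^{T_0}\lambda\,dT'$, so that $dY/d\tau=-(Y^2-Y_{\rm eq}^2)$. Let $\Lambda$ be the final value of $\tau$, and let $Y_0=Y_{\rm eq}(T_0)$. By Eqs. (11) and (15),

$$\Lambda Y_{\rm obs}=\mathcal I_{\rm tot}\,m_*^2/m_\chi^2.$$

The yield starts in equilibrium and $Y_{\rm eq}$ decreases with time, so $Y\ge Y_{\rm eq}$ at all times. In particular $Y(T_0)\ge Y_0$. Since $d(1/Y)/d\tau=1-Y_{\rm eq}^2/Y^2\le1$,

$$\frac1{Y_\infty}\le\frac1{Y_0}+\Lambda.$$

Multiplying by $Y_\infty=\xi Y_{\rm obs}$ and using $\xi\le1$ gives Eq. (13).

Conversely, $Y_{\rm eq}\le Y_0$ for $\tau>0$, so $dY/d\tau\le-(Y^2-Y_0^2)$. The solution of the corresponding equation with infinite initial value is $Y_0\coth(Y_0\tau)$. By comparison,

$$Y_\infty\le Y_0\coth(Y_0\Lambda).$$

The right-hand side is at most $Y_{\rm obs}$ when $\tanh(q\Lambda Y_{\rm obs})\ge q$, which is Eq. (14).

## Appendix B: The degenerate system

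Let $\Psi$ be the Dirac higgsino doublet. Let $\lambda^a$ and $\lambda^0$ be the Majorana wino and bino, with the bino rephased to have positive mass. In terms of the hypercharge-$\frac12$ doublets $\Phi_1$ (down-type) and $\Phi_2$ (up-type), the Yukawa interactions are

$$\mathcal L=-\frac1{\sqrt2}\Big[g\,\bar\lambda^a(\Phi_2^\dagger P_L+\Phi_1^\dagger P_R)\sigma^a\Psi+ig'\,\bar\lambda^0(\Phi_2^\dagger P_L-\Phi_1^\dagger P_R)\Psi\Big]+{\rm h.c.}$$

Substitute $\Phi_2=s_\beta\Phi+c_\beta\mathcal H$ and $\Phi_1=c_\beta\Phi-s_\beta\mathcal H$, where $\mathcal H$ is the heavy doublet. At leading order in $1/m$, only the scalar coupling of $\Phi$ mixes the states, and only the pseudoscalar coupling of $\mathcal H$ gives $s$-wave annihilation. These terms are

$$\mathcal L\supset-p\,\bar\lambda^a(\Phi^\dagger-\mathcal H^\dagger\gamma_5)\sigma^a\Psi-ip'\,\bar\lambda^0(\Phi^\dagger+\mathcal H^\dagger\gamma_5)\Psi+{\rm h.c.},$$

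with $p^2=g^2(1+s)/8$ and $p'^2=g'^2(1-s)/8$.

With $e=(0,1)^T$, introduce Majorana fields $\eta$ and real scalars $\phi$ through

$$\Psi=\frac{(i\eta^0+\eta^b\sigma^b)\,e}{\sqrt2},\qquad\mathcal H=\frac{(i\phi^0+\phi^c\sigma^c)\,e}{\sqrt2},\qquad\langle\Phi\rangle=\frac{v\,e}{\sqrt2}.$$

The bilinear $\bar\lambda\eta$ is Hermitian and $\bar\lambda\gamma_5\eta$ is anti-Hermitian. Adding the conjugate therefore keeps the real and the imaginary part of their coefficients, respectively. Using $\sigma^a\sigma^b=\delta^{ab}+i\epsilon^{abc}\sigma^c$,

$$\begin{aligned}\mathcal L\supset{}&-pv\,\bar\lambda^a\eta^a+p'v\,\bar\lambda^0\eta^0\\&+ip\,\bar\lambda^a\gamma_5\big(-\phi^0\eta^a+\phi^a\eta^0+\epsilon^{cab}\phi^c\eta^b\big)-ip'\,\bar\lambda^0\gamma_5\big(\phi^0\eta^0+\phi^a\eta^a\big).\end{aligned}$$

The neutral components agree with Eqs. (1) and (2) up to field signs.

The first line gives Eq. (24), with $\omega_W=pv$ and $\omega_B=p'v$. The triplet eigenstates are $\chi^a_\pm=(\lambda^a\pm\eta^a)/\sqrt2$, and the singlet eigenstates are mixtures of $\lambda^0$ and $\eta^0$.

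We now express the second line in these eigenstates and sum $(P^\alpha_{ij})^2$ over ordered pairs.

- The scalar $\phi^0$ couples to $\chi_+^a\chi_+^a$ and to $\chi_-^a\chi_-^a$. This gives $3p^2$ at each of the thresholds $\pm2\omega_W$.
- The $\epsilon^{cab}$ term connects only $\chi_+$ with $\chi_-$. It gives $4p^2$ for each $\phi^c$, hence $12p^2$ at threshold zero.
- Each $\phi^c$ connects $\chi^c_\pm$ with the two singlets, with total weight $p^2+p'^2$ for each sign. Both singlets have $\delta\le\delta_+$, so the three scalars contribute at least $3p^2\sqrt{E\mp\omega_W-\delta_+}$.

We drop the non-negative singlet–singlet terms. Since $24p^2=3g^2(1+s)$, the sum is Eq. (25).
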